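\documentclass[11pt, a4paper]{article}

\usepackage{amsthm,amsmath,amssymb}
\usepackage{natbib}
\usepackage[left = 2.5cm, right = 2.5cm, top = 2.5cm, bottom = 3cm]{geometry}
\def\diag{\mathop{\rm diag}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}

\title{Sharp bounds on Jeffreys-prior penalized estimates in \\ binomial-response generalized linear models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Estimates in binomial regression are known to be finite when the likelihood is penalized by a positive power of Jeffreys' prior. This paper determines how large they can be. For logistic regression with $N$ trials and $p$ parameters, every stationary point of the Jeffreys-penalized likelihood is shown to lie in $\log(2N-2p+3)$ times an explicit polytope that depends only on the model matrix. The factor is optimal, and for every design a polytope of this kind describes the convex hull of the attainable estimates up to a bounded error. A sharp bound on penalized likelihood-ratio regions follows from the same method. The linear predictors at the global maximum obey a second bound, which does not involve the covariates, and whose exact order in $N$ and $p$ is found. The polytope bound holds with optimal constant for the probit and cauchit links, and with an asymptotically optimal one for the two log-log links. For a general link, the known sufficient condition for finiteness is shown to be necessary and sufficient for boundedness over all designs. \\
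\noindent Keywords: \textit{logit}; \textit{probit}; \textit{bias reduction}; \textit{penalized likelihood}; \textit{data separation}; \textit{elemental set}; \textit{Bradley-Terry model}
\end{abstract}

\section{Introduction}

Binomial regression models are often fitted to data that are too sparse for maximum likelihood. Let $y_1,\ldots,y_n$ be independent binomial counts with totals $m_1,\ldots,m_n\ge1$ and success probabilities
\[
\pi_i=G(\eta_i),\qquad \eta_i=x_i^\top\beta\qquad(i=1,\ldots,n).
\]
Throughout, the $n\times p$ model matrix $X$ with rows $x_i^\top$ has rank $p$, and $N=\sum_i m_i$ is the number of trials. The log-likelihood is
\[
l(\beta)=\sum_{i=1}^n\{y_i\log\pi_i+(m_i-y_i)\log(1-\pi_i)\}.
\]
In logistic regression, where $G(\eta)=e^\eta/(1+e^\eta)$, it has no finite maximizer when the data are separated \citep{aa}.

A standard remedy is to maximize instead
\begin{equation}\label{pen}
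l^\dagger(\beta)=l(\beta)+a\log|X^\top W(\beta)X|\qquad(a>0),
\end{equation}
where $W(\beta)=\diag\{m_i\omega(\eta_i)\}$, $\omega=g^2/\{G(1-G)\}$ and $g=G'$. The value $a=1/2$ corresponds to Jeffreys' prior, and for the logit link it gives the reduced-bias estimator of \citet{firth}. We write $\tilde\beta$ for any global maximizer of (\ref{pen}).

\citet{hs} advocated this estimator for separated data, and \citet{cik} studied the corresponding prior and posterior distributions. The main theorem of \citet{kf} states that the determinant in (\ref{pen}) vanishes as $\beta$ diverges, provided that $\omega(\eta)\to0$ as $|\eta|\to\infty$. They deduced that $\tilde\beta$ is finite. \citet{ot} made the limit uniform in the direction of $\beta$, for the logit, probit and complementary log-log links, and so proved that maximizers exist and form a bounded set. Recent extensions of the penalty, such as that of \citet{toul} to correlated responses, rely on finiteness in this qualitative form.

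These results leave the size of the estimates undetermined. The argument of \citet{ot}, which is the closest to the present work, uses a constant obtained by compactness and a comparison with $\beta=0$, where $l(0)=-N\log2$ for the logit link. For fixed $X$ it gives a radius that grows linearly in $N$. It also concerns only global maxima, whereas (\ref{pen}) need not be concave and fitting algorithms look for stationary points. Example~\ref{bt} shows the kind of statement that is possible.

\begin{example}\label{bt}
In the Bradley-Terry model, team $i$ beats team $j$ with log-odds $\beta_i-\beta_j$, and one ability is fixed at zero. Join two teams by an edge if they have met, and suppose that the resulting graph is connected. Let $\ell_{ij}$ be the number of edges in a longest simple path from $i$ to $j$. Whatever the results of the $N$ games, the reduced-bias estimates satisfy
\[
|\tilde\beta_i-\tilde\beta_j|\le\ell_{ij}\log(2N+1).
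\]
Conversely, if each pair that meets plays $m$ games, then some set of results gives $\tilde\beta_i-\tilde\beta_j\ge\ell_{ij}\log m-C$, where $C$ depends only on the graph. Both statements are derived in Section~\ref{illus}.
\end{example}

This paper replaces finiteness by sharp bounds, with no assumption on the design beyond full rank. The main result, Theorem~\ref{main}, says that in a suitable norm no logistic regression is more extreme than a single binomial sample in which every trial is a success. Theorem~\ref{range} shows that the norm is the right one for every design. Theorem~\ref{uniform} shows that the fitted linear predictors are bounded over all designs, and gives the exact order of the bound. Section~\ref{links} treats other link functions. The proofs are in the Supplementary Material, which follows the references.

\section{Logistic regression}\label{logistic}

\subsection{Preamble}

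Call a set $S$ of $p$ observations \emph{elemental} if the corresponding submatrix $X_S$ of $X$ is non-singular. For compact intervals $J_1,\ldots,J_n$, let $P(J_1,\ldots,J_n)$ be the convex hull of
\[
\bigcup_{S}\{\beta: x_i^\top\beta\in J_i\text{ for all }i\in S\},
\]
where the union is over elemental sets. Write $P(J)$ when all the intervals equal $J$. The use of these polytopes is suggested by the fact that a weighted least squares estimate lies in the convex hull of the exact fits to elemental sets \citep{btt}.

The symmetric polytope $K=P([-1,1])$ is the unit ball of a norm $\|\cdot\|_X$. Any $c\in\Re^p$ can be written uniquely as $c=\sum_{i\in S}c_i^Sx_i$, and the dual norm is
\[
\|c\|_X^*=\max_S\sum_{i\in S}|c_i^S|.
\]
Thus $\|\beta\|_X\le t$ if and only if $|c^\top\beta|\le t\|c\|_X^*$ for all $c$. If $n=p$ then $\|\beta\|_X=\max_i|\eta_i|$.

Let $M$ be the largest value of $\sum_{i:x_i\notin H}m_i$ over subspaces $H$ of dimension $p-1$ that are spanned by rows of $X$. Then $M\le N-p+1$. The function
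\begin{equation}\label{F}
F(t)=M\log G(t)+a\log\omega(t)
\end{equation}
is, up to a constant, the penalized log-likelihood for a single sample of $M$ successes in $M$ trials. For the logit link it is maximized at $L=\log(1+M/a)$.

\subsection{Bounds for a given design}

\begin{theorem}\label{main}
For the logit link, any $a>0$ and any responses, the following hold.
\begin{itemize}
\item[i)] Every stationary point $\beta$ of $l^\dagger$ satisfies $\|\beta\|_X\le L=\log(1+M/a)$.
\item[ii)] Every $\beta$ with $\|\beta\|_X\ge L$ satisfies
\[
l^\dagger(\tilde\beta)-l^\dagger(\beta)\ge F(L)-F(\|\beta\|_X).
\]
\end{itemize}
If $n=p$ and $y_1=m_1=\max_im_i$, then equality holds in i), and equality in ii) is attained for every value of $\|\beta\|_X\ge L$.
\end{theorem}

In particular, every solution of Firth's adjusted score equations satisfies
\[
|c^\top\beta|\le\|c\|_X^*\log(2N-2p+3)\qquad(c\in\Re^p).
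\]
The saturated model with totals $(N-p+1,1,\ldots,1)$ shows that the logarithmic factor cannot be reduced for any $N\ge p$.

\citet[\S~2.2]{kf} remarked that confidence intervals, including those from the profile penalized likelihood, fail to cover sufficiently large parameter values. Part ii) gives an explicit threshold for the profile intervals.

\begin{corollary}\label{lr}
For $\chi\ge0$, let $T\ge L$ solve $2\{F(L)-F(T)\}=\chi$. For all responses, the region $\{\beta:2\{l^\dagger(\tilde\beta)-l^\dagger(\beta)\}\le\chi\}$ is contained in $TK$, and
\[
T\le\log\{4(1+M/a)\}+\chi/(2a).
\]
Hence the profile interval for $c^\top\beta$ with critical value $\chi$ has coverage probability zero whenever $|c^\top\beta|>T\|c\|_X^*$.
\end{corollary}

The next result shows that the polytope describes the range of the estimator in every design, however unbalanced the totals are.

\begin{theorem}\label{range}
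For the logit link, the following hold for all totals and all $c\in\Re^p$.
\begin{itemize}
\item[i)] For any responses, every stationary point of $l^\dagger$ satisfies
\[
c^\top\beta\le\max_S\sum_{i\in S}|c_i^S|\log(2+nm_i/a).
\]
\item[ii)] There are responses for which every maximizer satisfies
\[
c^\top\tilde\beta\ge\max_S\sum_{i\in S}|c_i^S|(\log m_i-C),
\]
where $C$ depends only on $X$ and $a$.
\end{itemize}
\end{theorem}

Equivalently, the convex hull of all attainable estimates is within a bounded Hausdorff distance of $P(J_1,\ldots,J_n)$ with $J_i=[-\log m_i,\log m_i]$, uniformly in the totals. When all totals equal $m$, the largest attainable value of $c^\top\tilde\beta$ is $\|c\|_X^*\log m+O(1)$.

\subsection{Bounds over all designs}

The polytope $K$ is large when some $X_S$ is nearly singular, and stationary points can then be large too. Let $t_a=\log(1+1/a)$, and take $p=1$ with two single successes at $x_1=1$ and $x_2=\epsilon$. As $\epsilon\downarrow0$,
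\[
l^\dagger(t/\epsilon)-2a\log\epsilon\to\log G(t)+a\log\omega(t),
\]
locally uniformly in $t>0$. The limit has a strict maximum at $t_a$, so $l^\dagger$ has a local maximum with $\eta_1\sim t_a/\epsilon$.

Global maxima cannot behave in this way. Put
\[
f(t)=4\omega(t)\{2G(t)\}^{1/a},\qquad\rho=\max_tf(t)=f(t_a)>1,
\]
and
\[
R(N,p)=\rho^{p/2}\,2^{(N-p)/(2a)}\,(p^{1/2}+\log N).
\]

\begin{theorem}\label{uniform}
For the logit link there is a constant $C_a$, depending only on $a$, with the following properties.
\begin{itemize}
\item[i)] For all $X$, all totals and all responses, every maximizer satisfies
\[
\Big\{\sum_im_i(x_i^\top\tilde\beta)^2\Big\}^{1/2}\le C_aR(N,p).
\]
\item[ii)] For all $N>p\ge1$ there are an $N\times p$ model matrix and binary responses for which every maximizer satisfies $\max_i|x_i^\top\tilde\beta|\ge R(N,p)/C_a$.
\end{itemize}
\end{theorem}

For $a=1/2$ we have $\rho=27/16$. The largest linear predictor that the reduced-bias estimator can produce is therefore of order $(27/16)^{p/2}\,2^{N-p}(p^{1/2}+\log N)$, uniformly in $N>p$.

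Although the bound is large, its independence of $X$ is useful for random designs. For binary responses it gives $\|\tilde\beta\|_2^2\le C_a^2R(N,p)^2\,{\rm tr}\{(X^\top X)^{-1}\}$. If $X$ has independent standard normal entries, the trace is a sum of reciprocals of $\chi^2_{N-p+1}$ variables. Then $\tilde\beta$ has finite moments of every order below $N-p+1$, and in particular its unconditional bias exists whenever $N>p$.

\section{Non-logistic link functions}\label{links}

\subsection{Preamble}

Now let $G$ be any twice continuously differentiable distribution function with $g>0$ on $\Re$. Call the link symmetric if $G(-\eta)=1-G(\eta)$. Define
\[
\psi=\omega^{-1/2},\qquad r=\{(1-G)/G\}^{1/2},\qquad\kappa=2|\psi'|\min(r,1/r).
\]
The function $\psi$ is the asymptotic standard deviation, per trial, of the estimator of $\eta$ in a single sample. Its convexity is the property that makes Theorem~\ref{main} work, and it holds for all five links considered by \citet{kf}.

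\begin{lemma}\label{five}
For the logit, probit, log-log and complementary log-log links, $\log\psi$ is convex and $\kappa(\eta)\to1$ as $|\eta|\to\infty$. For the cauchit link, $\psi$ is convex and $\kappa(\eta)\to3$.
\end{lemma}

\subsection{Bounds for a given design}

\begin{theorem}\label{general}
Suppose that $\psi$ is convex.
\begin{itemize}
\item[i)] If $L_-<L_+$ satisfy
\begin{equation}\label{cond}
M\max\{r(L_+),1/r(L_-)\}\le2a\min\{\psi'(L_+),-\psi'(L_-)\},
\end{equation}
then every stationary point of $l^\dagger$ lies in $P([L_-,L_+])$.
\item[ii)] If the link is symmetric, then $F$ in (\ref{F}) has a unique maximizer $L>0$, and every stationary point satisfies $\|\beta\|_X\le L$.
\item[iii)] If the link is symmetric and $\log\psi$ is convex, then part ii) of Theorem~\ref{main} holds with this $F$ and $L$.
\end{itemize}
The bounds in ii) and iii) are attained in the saturated models of Theorem~\ref{main}.
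\end{theorem}

It is natural to ask whether, for an asymmetric link, $L_+$ and $L_-$ can simply be the one-sample estimates from $M$ successes and from $M$ failures. They cannot: Section~\ref{counter} gives a counterexample for the complementary log-log link with $M=5$ and $a=1/2$.

The loss vanishes as $M$ grows, however. If $G(L_-)=1-G(L_+)=\epsilon$ is small, then (\ref{cond}) reads
\begin{equation}\label{cond2}
M\epsilon/(1-\epsilon)\le a\min\{\kappa(L_-),\kappa(L_+)\}.
\end{equation}
For the two log-log links this allows $\epsilon=\{1-o(1)\}a/M$. The one-sample estimates have tail probabilities $\epsilon$ that solve $M\epsilon/(1-\epsilon)=a\kappa$, and these are also asymptotic to $a/M$.

There is also a counterpart of Theorem~\ref{range}. Let $P_\epsilon=P([G^{-1}(\epsilon),G^{-1}(1-\epsilon)])$ and
\[
\Lambda_m=1+\left|\log\frac{\omega\{G^{-1}(1/m)\}}{\omega\{G^{-1}(1-1/m)\}}\right|.
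\]

\begin{theorem}\label{range2}
Suppose that $\psi$ is convex and that $\kappa$ has positive finite limits at $\pm\infty$. Let all totals equal $m$, and let $\mathcal H_m$ be the convex hull of the maximizers of $l^\dagger$ over all responses. There is a constant $C$, depending only on $X$, $a$ and $G$, such that for all large $m$
\[
P_{C\Lambda_m/m}\subseteq\mathcal H_m\subseteq P_{1/(Cm)}.
\]
\end{theorem}

For symmetric links $\Lambda_m=1$. With the probit link, the Hausdorff distance between $\mathcal H_m$ and $\Phi^{-1}(1-1/m)K$ therefore tends to zero. With the cauchit link, the largest estimates are of exact order $m$. For the complementary log-log link $\Lambda_m=O(\log\log m)$, and both polytopes in the theorem have interval endpoints asymptotic to $-\log m$ and $\log\log m$.

\subsection{Bounds over all designs}

The condition under which \citet{kf} obtained finiteness turns out to characterize the stronger property of boundedness over all designs. No convexity is needed here.

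\begin{theorem}\label{iff}
For any fixed $a>0$ the following statements are equivalent.
\begin{itemize}
\item[i)] $\omega(\eta)\to0$ as $|\eta|\to\infty$.
\item[ii)] For each $N$ there is a finite $B_N$ such that, for every design with $N$ trials and all responses, $l^\dagger$ has a maximizer and every maximizer satisfies $\max_i|x_i^\top\tilde\beta|\le B_N$.
\end{itemize}
\end{theorem}

\section{Illustrations}\label{illus}

In Example~\ref{bt}, take one observation for each pair of teams that has met. The elemental sets are then the spanning trees of the graph. For the contrast $c^\top\beta=\beta_i-\beta_j$, the coefficients of $c$ in a tree are $\pm1$ on the path from $i$ to $j$, and zero elsewhere. Every simple path extends to a spanning tree, so $\|c\|_X^*=\ell_{ij}$. The two statements in the example now follow from Theorem~\ref{main} and Theorem~\ref{range}.

As a second illustration, take a logistic regression with $\eta_i=\beta_1+\beta_2x_i$ for a scalar covariate, and let $\delta$ be the smallest gap between its distinct values. The dual norm of the slope contrast is $2/\delta$, so
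\[
|\tilde\beta_2|\le(2/\delta)\log(1+M/a).
\]
\citet[\S~5]{kf} enumerated all samples for $x_1=-1$, $x_2=1$, $m_1=m_2=9$ and $a=1/2$. Here $M=9$, and the bound $\log19\approx2.94$ is attained at $y=(0,9)$. With $\chi=3.84$, Corollary~\ref{lr} gives $T\approx7.80$. The nominal $95\%$ profile interval for the slope never contains a value that exceeds $T$ in magnitude.

\section{Concluding remarks}

Theorems~\ref{main} and \ref{uniform} answer different questions. The first applies to any point at which an algorithm for the score equations can stop. It is logarithmic in $N$, and its dependence on the design cannot be removed. The second applies to the global maximum and is free of the design, at the unavoidable cost of exponential growth in $N$. Both are worst-case statements, and estimates from typical data can be far smaller.

Some questions remain open. The best constant in Theorem~\ref{uniform} has not been determined, and neither have the best intervals for asymmetric links at finite $M$. We have not proved part iii) of Theorem~\ref{general} for the cauchit link. Finally, the results bound the centre of a Wald interval but not its width, so they give no analogue of Corollary~\ref{lr} for such intervals.

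\section*{Supplementary material}
\setcounter{section}{0}
\setcounter{equation}{0}
\setcounter{lemma}{0}
\renewcommand{\thesection}{S\arabic{section}}
\renewcommand{\theequation}{S\arabic{equation}}
\renewcommand{\thelemma}{S\arabic{lemma}}

\section{Preliminary results}

Write $I(\beta)=X^\top W(\beta)X$. As in \citet{ot}, we use the Cauchy--Binet expansion
\begin{equation}\label{cb}
|I(\beta)|=\sum_S|X_S|^2\prod_{i\in S}m_i\omega(\eta_i),
\end{equation}
where the sum is over elemental sets.

We also use standard facts about polyhedra \citep[Chapter~8]{sch}. A non-empty polyhedron in $\Re^p$ that contains no line has a vertex, and it is the sum of the convex hull of its vertices and its recession cone. At a vertex, $p$ linearly independent constraints are active. If the recession cone is not $\{0\}$, it has an extreme ray, along which $p-1$ linearly independent constraints of the cone are active.

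The first lemma finds, at any point outside the polytope, a direction that moves only extreme linear predictors, and moves all of them outwards.

\begin{lemma}\label{ray}
Let $J_i=[\underline J_i,\overline J_i]$ and suppose that $\beta\notin P(J_1,\ldots,J_n)$. Then there is $b\ne0$ such that, with $v_i=x_i^\top b$,
\[
v_i>0\ \Rightarrow\ \eta_i>\overline J_i,\qquad v_i<0\ \Rightarrow\ \eta_i<\underline J_i,
\]
and the rows with $v_i=0$ span a subspace of dimension $p-1$. In particular $\sum_{i:v_i\ne0}m_i\le M$.
\end{lemma}

\begin{proof}
Let $\Pi$ be the set of $\beta'$ such that $x_i^\top\beta'\ge\overline J_i$ whenever $\eta_i>\overline J_i$, $x_i^\top\beta'\le\underline J_i$ whenever $\eta_i<\underline J_i$, and $x_i^\top\beta'\in J_i$ otherwise. This polyhedron contains $\beta$, and it contains no line because $X$ has rank $p$. Each of its vertices belongs to $P(J_1,\ldots,J_n)$, while $\beta$ does not. Its recession cone is therefore not $\{0\}$. That cone is defined by $v_i\ge0$, $v_i\le0$ and $v_i=0$ in the three respective cases. Take $b$ on an extreme ray.
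\end{proof}

The second lemma bounds the derivative of $l^\dagger$ in such a direction. Given $\beta$ and $b\ne0$, let $\mathcal I=\{i:v_i\ne0\}$. For $i\in\mathcal I$ put $s_i={\rm sign}(v_i)$ and
\[
z_i=|v_i|/\psi(\eta_i),\qquad r_i=r(\eta_i)^{s_i},\qquad d_i=2s_i\psi'(\eta_i).
\]
With sums over $\mathcal I$, define
\[
A_1=\sum m_ir_iz_i,\qquad A_2=\sum m_iz_i^2,\qquad A_3=\sum m_id_iz_i^3.
\]

\begin{lemma}\label{deriv}
If $d_i>0$ for all $i\in\mathcal I$, then for any responses
\begin{equation}\label{key}
b^\top\nabla l^\dagger(\beta)\le A_1-a\frac{A_3}{A_2}\le-\left(a-\frac{\max_{\mathcal I}r_i}{\min_{\mathcal I}d_i}\sum_{i\in\mathcal I}m_i\right)\frac{A_3}{A_2}.
\end{equation}
\end{lemma}

\begin{proof}
Observation $i$ contributes $v_i\{y_ig/G-(m_i-y_i)g/(1-G)\}$ to $b^\top\nabla l$, with $g$ and $G$ evaluated at $\eta_i$. Since $g/G=r/\psi$ and $g/(1-G)=1/(r\psi)$, the contribution is at most $m_ir_iz_i$.

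Let $h_i=m_i\omega(\eta_i)x_i^\top I(\beta)^{-1}x_i$. Since $\omega'/\omega=-2\psi'/\psi$,
\[
b^\top\nabla\log|I(\beta)|=\sum_ih_iv_i\frac{\omega'(\eta_i)}{\omega(\eta_i)}=-\sum_{i\in\mathcal I}h_id_iz_i.
\]
The Cauchy--Schwarz inequality gives $v_i^2\le\{x_i^\top I(\beta)^{-1}x_i\}\{b^\top I(\beta)b\}$, and $b^\top I(\beta)b=A_2$. Hence $h_i\ge m_iz_i^2/A_2$, which proves the first inequality in (\ref{key}).

Chebyshev's sum inequality gives
\begin{equation}\label{cheb}
\Big(\sum m_iz_i\Big)\Big(\sum m_iz_i^2\Big)\le\Big(\sum m_i\Big)\Big(\sum m_iz_i^3\Big).
\end{equation}
So $A_1A_2\le(\max r_i/\min d_i)(\sum m_i)A_3$, which proves the second.
\end{proof}

\section{Proofs}

\subsection{Proof of Theorems \ref{main} and \ref{general}}

For the logit link $\psi(\eta)=2\cosh(\eta/2)$ is symmetric and log-convex, so Theorem~\ref{main} is a special case of Theorem~\ref{general}. We prove the latter. Note first that $\int d\eta/\psi(\eta)=\int_0^1\{u(1-u)\}^{-1/2}du<\infty$. A convex $\psi$ must therefore tend to infinity at both ends, and $\omega$ tends to zero.

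\emph{Part i).} Suppose that $\beta\notin P([L_-,L_+])$, and take $b$ from Lemma~\ref{ray}. The function $r$ is strictly decreasing and $\psi'$ is non-decreasing. So for $i\in\mathcal I$,
\[
r_i<\max\{r(L_+),1/r(L_-)\},\qquad d_i\ge2\min\{\psi'(L_+),-\psi'(L_-)\}>0.
\]
By (\ref{cond}) and (\ref{key}), $b^\top\nabla l^\dagger(\beta)<0$. Hence $\beta$ is not stationary.

\emph{Part ii).} We have
\[
F'(t)=\{Mr(t)-2a\psi'(t)\}/\psi(t).
\]
The numerator is strictly decreasing, positive at $0$ and negative for large $t$. So it has a unique zero $L>0$, and $F'<0$ on $(L,\infty)$. By symmetry, (\ref{cond}) holds with $L_\pm=\pm L$, and $P([-L,L])=LK$.

\emph{Part iii).} We first show that if $\|\beta\|_X>u>L$, then there is $b$ with
\begin{equation}\label{descent}
\|b\|_X\le1,\qquad b^\top\nabla l^\dagger(\beta)\le F'(u).
\end{equation}
Take $b$ from Lemma~\ref{ray} with all $J_i=[-u,u]$, and scale it so that $\min_{\mathcal I}|v_i|=1$. A row that attains this minimum, together with $p-1$ independent rows that have $v_i=0$, forms an elemental set. Hence $b\in K$.

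Since $\psi'/\psi$ is odd and non-decreasing,
\[
d_iz_i=2|v_i|\,|\psi'(\eta_i)|/\psi(\eta_i)\ge2\psi'(u)/\psi(u)\qquad(i\in\mathcal I).
\]
The ratio $A_3/A_2$ is a weighted mean of the $d_iz_i$, so it obeys the same bound. The bracket in (\ref{key}) is at least $a-Mr(u)/\{2\psi'(u)\}>0$. The product of these two lower bounds is $-F'(u)$, which proves (\ref{descent}).

Now fix $\theta\in(0,1)$ and put
\[
\Psi(\beta)=l^\dagger(\beta)-\theta F\{\max(L,\|\beta\|_X)\}.
\]
By the definition of $K$, every elemental set contains an observation with $|\eta_i|\ge\|\beta\|_X$. The function $\omega$ is even and non-increasing on $[0,\infty)$, and $l\le0$. So (\ref{cb}) gives $l^\dagger(\beta)\le C+a\log\omega(\|\beta\|_X)$ for some constant $C$. Also $F(t)\ge-M\log2+a\log\omega(t)$ for $t\ge0$. Hence both $l^\dagger$ and $\Psi$ tend to $-\infty$ as $\|\beta\|_X\to\infty$, and both attain their maxima.

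Let $\beta^*$ maximize $\Psi$, and suppose that $t=\|\beta^*\|_X>L$. Since $F'(t)<0$, we can choose $u\in(L,t)$ with $F'(u)<\theta F'(t)$. Take $b$ as in (\ref{descent}) at $\beta^*$. For small $\delta>0$ we have $\|\beta^*-\delta b\|_X\ge t-\delta>L$, and $F$ is decreasing beyond $L$. Therefore
\begin{align*}
\Psi(\beta^*-\delta b)-\Psi(\beta^*)&\ge-\delta F'(u)-\theta\{F(t-\delta)-F(t)\}+o(\delta)\\
&=\delta\{\theta F'(t)-F'(u)\}+o(\delta).
\end{align*}
This is positive for small $\delta$, a contradiction. So $\|\beta^*\|_X\le L$, and for every $\beta$
\[
\Psi(\beta)\le\Psi(\beta^*)\le l^\dagger(\tilde\beta)-\theta F(L).
\]
Letting $\theta\uparrow1$ proves iii).

\emph{Equality.} If $n=p$ then $M=\max_im_i$, $\|\beta\|_X=\max_i|\eta_i|$, and $l^\dagger$ is a sum of functions of the separate $\eta_i$. If $y_1=m_1=M$, the first of these is $F(\eta_1)$ up to a constant. So $\eta_1=L$ at $\tilde\beta$, and the other linear predictors lie in $[-L,L]$ by ii). Increasing $\eta_1$ alone to any $t\ge L$ gives equality in iii). \qed

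\subsection{Proof of Corollary \ref{lr}}

The inclusion follows from Theorem~\ref{main} ii), because $F$ is strictly decreasing beyond $L$. The profile interval is the image of the region under $\beta\mapsto c^\top\beta$, which gives the last statement.

For the logit link, $F(t)=(M+2a)\log G(t)-at\le-at$. Since $1-G(L)=a/(M+2a)$ and $\log(1-x)\ge-x\log4$ on $[0,1/2]$, we have $F(L)\ge-a\log4-aL$. Hence $-aT\ge F(L)-\chi/2\ge-a\log4-aL-\chi/2$. \qed

\subsection{Proof of Theorem \ref{range}}

\emph{Part i).} Let $L_i=\log(2+nm_i/a)$ and $J_i=[-L_i,L_i]$. The stated bound is the support function of $P(J_1,\ldots,J_n)$. Suppose that $\beta$ is outside this polytope, and take $b$ from Lemma~\ref{ray}. For $i\in\mathcal I$ we have $d_i>0$ and
\[
r_i^2=e^{-|\eta_i|}<\frac a{nm_i},\qquad d_i^2=e^{|\eta_i|}-2+e^{-|\eta_i|}>\frac{nm_i}a.
\]
With $w_i=m_i^{1/2}z_i$, it follows that
\[
A_1<(a/n)^{1/2}\sum w_i,\qquad A_2=\sum w_i^2,\qquad A_3>(n/a)^{1/2}\sum w_i^3.
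\]
By (\ref{cheb}) with unit weights, $A_1A_2<(an)^{1/2}\sum w_i^3<aA_3$. The first inequality in (\ref{key}) shows that $\beta$ is not stationary.

\emph{Part ii).} Zero rows of $X$ only add a constant to $l^\dagger$, so discard them. Fix an elemental set $S$. Choose $b$ such that $x_i^\top b\ne0$ for all $i$, and such that $s_i={\rm sign}(x_i^\top b)$ satisfies $s_ic_i^S\ge0$ for $i\in S$. This is possible because the signs on $S$ can be prescribed on a non-empty open set of vectors $b$. Let $y_i=m_i$ if $s_i=1$, and $y_i=0$ otherwise. Put
\[
D(\beta)=-l(\beta)=\sum_im_i\log(1+e^{-s_i\eta_i}),\qquad\Delta=\min_{S'}|X_{S'}|^2,
\]
where the minimum is over elemental sets.

The polyhedron $\{\beta:s_i\eta_i\ge\log m_i\text{ for all }i\}$ contains all large multiples of $b$ and no line. At one of its vertices $D\le n$, and on some elemental set $m_i\omega(\eta_i)=m_i^2/(1+m_i)^2\ge1/4$. So by (\ref{cb}),
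\[
l^\dagger(\tilde\beta)\ge-n+a\log(4^{-p}\Delta).
\]
On the other hand, $m_i\omega(\eta_i)\le m_iG(-s_i\eta_i)\le D(\beta)$ for every $\beta$, so $|I(\beta)|\le D(\beta)^p|X^\top X|$. Thus $D=D(\tilde\beta)$ satisfies
\[
D-ap\log D\le n+a\log(4^p|X^\top X|/\Delta).
\]
Hence $D\le C$, where $C>0$ depends only on $X$ and $a$. At $\tilde\beta$ we then have
\[
e^{-s_i\eta_i}\le e^{C/m_i}-1\le(e^C-1)/m_i,
\]
so that $s_i\eta_i\ge\log m_i-C$. Finally $c^\top\tilde\beta=\sum_{i\in S}|c_i^S|s_i\eta_i$, and $S$ was arbitrary. \qed

\subsection{Proof of Theorem \ref{uniform}}

\emph{Part i).} Splitting the observations into single trials does not change $l^\dagger$, so take $n=N$. Let the columns of $Q$ be an orthonormal basis of the column space of $X$. Let $\lambda_1\le\cdots\le\lambda_p$ be the eigenvalues of $Q^\top W(\beta)Q$, so that $|I(\beta)|=|X^\top X|\prod_j\lambda_j$.

As in \citet[proof of Theorem~2]{kf}, we use the Poincar\'e separation theorem \citep[Chapter~11, Theorem~10]{mn}: the $j$th largest eigenvalue of $Q^\top WQ$ is at most the $j$th largest eigenvalue of $W$. Let $\mathcal T$ index the $p-1$ largest weights. This theorem, and the Rayleigh quotient at $Q^\top X\beta$, give for any link
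\begin{equation}\label{eig}
\prod_{j\ge2}\lambda_j\le\prod_{i\in\mathcal T}\omega(\eta_i),\qquad\lambda_1\sum_i\eta_i^2\le\sum_i\omega(\eta_i)\eta_i^2.
\end{equation}

For the logit link we may change the signs of rows so that every trial is a success. The inequality $l^\dagger(\tilde\beta)\ge l^\dagger(0)$ then reads $4^p\prod_j\lambda_j\prod_i\{2G(\eta_i)\}^{1/a}\ge1$. Put $k=N-p+1$ and $D=-\sum_{i\notin\mathcal T}\log G(\eta_i)$. By (\ref{eig}),
\begin{align*}
\sum_i\eta_i^2&\le4\prod_{i\in\mathcal T}f(\eta_i)\prod_{i\notin\mathcal T}\{2G(\eta_i)\}^{1/a}\sum_i\omega(\eta_i)\eta_i^2\\
&\le4\rho^{p-1}2^{k/a}e^{-D/a}\sum_i\omega(\eta_i)\eta_i^2.
\end{align*}
Each term of the last sum is at most $\eta_i^2e^{-|\eta_i|}<1$. Let $u=2+\log k$. A term with $|\eta_i|>u$ is at most $u^2e^{-u}\le u^2/k$. A term with $|\eta_i|\le u$ is at most $-u^2\log G(\eta_i)$, because $\omega\le1-G\le-\log G$. The $k$ terms outside $\mathcal T$ therefore sum to at most $u^2(1+D)$. Since $e^{-D/a}(1+D)\le1+a$,
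\[
\sum_i\eta_i^2\le4\rho^{p-1}2^{k/a}\{p+(1+a)(2+\log k)^2\}.
\]
This proves i).

\emph{Part ii).} In this part $C$ denotes positive constants that depend only on $a$. A saturated design with only successes has a linear predictor of at least $t_a$. That deals with any finite set of pairs $(N,p)$, so we may assume that $N$ exceeds a constant depending on $a$.

Now put $k=N-p\ge1$ and $\gamma=(\log k)/(pt_a)$. Let the rows of $X$ be the $p$ coordinate vectors, $k-1$ copies of $\gamma(1,\ldots,1)$, and one copy of $\Gamma(1,\ldots,1)$, where $\Gamma>0$ is chosen below. Let every trial be a success. Write $\sigma=\sum_j\beta_j$ and
\[
q_1=(k-1)\gamma^2\omega(\gamma\sigma),\qquad q_2=\Gamma^2\omega(\Gamma\sigma),
\]
\[
U=\prod_jf(\beta_j),\qquad V=U\sum_j\frac1{\omega(\beta_j)}=4\sum_j\{2G(\beta_j)\}^{1/a}\prod_{j'\ne j}f(\beta_{j'}).
\]
The matrix $I(\beta)$ is diagonal plus rank one, and so
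\begin{equation}\label{E}
E(\beta):=4^p2^{p/a}e^{l^\dagger(\beta)/a}=G(\gamma\sigma)^{(k-1)/a}G(\Gamma\sigma)^{1/a}(U+q_1V+q_2V).
\end{equation}

At $\beta=(t_a,\ldots,t_a)^\top$ we have $\gamma\sigma=\log k$, so $G(\gamma\sigma)^{k-1}\ge e^{-1}$, and $(k-1)\omega(\gamma\sigma)\ge2/9$ if $k\ge2$. Also $G(\Gamma\sigma)\ge1/2$, $U=\rho^p$ and $V\ge4p\rho^p$. Hence
\[
\max E\ge E_0:=(2e)^{-1/a}\rho^p\left\{1+\frac{8(\log k)^2}{9pt_a^2}\right\}.
\]
Define $\Gamma$ by $4p\Gamma^22^{-(k-1)/a}=E_0/2$. Since $\log N\le\log k+2p^{1/2}$,
\begin{equation}\label{Gamma}
p\Gamma\ge R(N,p)/C.
\end{equation}
Let $\tau=t_a/2$. We show that $E(\beta)<E_0$ whenever $\sigma\le p\tau$.

Consider first the term of (\ref{E}) that contains $q_2$. The functions $\log f$ and $\log G$ are concave, and their tangents at zero give $f(t)\le e^{t/(2a)}$ and $2G(t)\le e^{t/2}$. So $V\le4pe^{\sigma/(2a)}$. Together with $\omega(t)\le e^{-|t|}$, this bounds the term by
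\[
4p\Gamma^22^{-(k-1)/a}\exp\left[|\sigma|\left\{\frac{1+k\gamma}{2a}-\Gamma\right\}\right].
\]
By (\ref{Gamma}), $\Gamma$ grows exponentially in $N$, uniformly in $p$, while $k\gamma\le(N\log N)/t_a$. So for large $N$ the term is at most $E_0/2$.

For the other two terms, let $\mu=(\log f)'(\tau)$, which lies in $(0,1/(2a))$. Concavity gives $f(t)\le f(\tau)e^{\mu(t-\tau)}$. Also $G(t)\le\min(1,e^t)\le e^{a\mu t}$, so $\{2G(t)\}^{1/a}\le Cf(\tau)e^{\mu(t-\tau)}$. When $\sigma\le p\tau$ it follows that
\[
U\le f(\tau)^p,\qquad V\le Cpf(\tau)^p,\qquad G(\gamma\sigma)\le(1+k^{-1/2})^{-1}.
\]
Moreover $pq_1\le Ck(\log k)^2$. The sum of the two terms, divided by $E_0$, is therefore at most
\[
C\{f(\tau)/\rho\}^p\,\{1+k(\log k)^2\}\,(1+k^{-1/2})^{-(k-1)/a}.
\]
Here $f(\tau)<\rho$, and the part that depends on $k$ is bounded and tends to zero as $k\to\infty$. The expression is thus below $1/2$ once $N=p+k$ is large enough.

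Every maximizer therefore has $\sigma>p\tau$. Its last linear predictor exceeds $p\Gamma\tau$, and (\ref{Gamma}) completes the proof. \qed

\subsection{Proof of Lemma \ref{five}}

For the logit link, $\psi^2=2+e^\eta+e^{-\eta}$. For the complementary log-log link, $\psi^2=\sum_{j\ge1}e^{(j-2)\eta}/j!$, and the log-log link is its reflection. For the probit link,
\[
\psi(\eta)^2=\int_0^\infty e^{-\eta t-t^2/2}\,dt\int_0^\infty e^{\eta t-t^2/2}\,dt.
\]
Sums, integrals and products of log-convex functions are log-convex, which settles these four cases.

For the cauchit link put $\theta=\arctan\eta$, $u=(\pi^2/4-\theta^2)^{1/2}$ and $w=u^2/\cos\theta$. Then $\psi=u\sec^2\theta$, $\psi'(\eta)=2u\tan\theta-\theta/u$, and
\[
u^3\frac{d}{d\theta}\psi'(\eta)=2w(w-\theta\sin\theta)-\frac{\pi^2}4.
\]
The product formula for the cosine gives $\cos\theta\le1-4\theta^2/\pi^2$, so $w\ge\pi^2/4$. Since $\theta\sin\theta\le\pi/2$ and $2(\pi^2/4-\pi/2)>1$, the right-hand side is positive.

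Finally, differentiation gives
\[
2\psi'r=\frac{1-G}G-1-\frac{2g'(1-G)}{g^2}.
\]
As $\eta\to\infty$, the ratio $-g'(1-G)/g^2$ tends to $1$ for the first four links and to $2$ for the cauchit link. This gives the limits of $\kappa$ at $+\infty$, and those at $-\infty$ follow by reflection. \qed

\subsection{Proof of Theorem \ref{range2}}

The upper inclusion follows from Theorem~\ref{general} i) and (\ref{cond2}), because $M\le nm$.

For the lower inclusion, fix $c$ and $S$, and choose the responses as in the proof of Theorem~\ref{range} ii). Let $\epsilon_i$ be the probability under $\beta$ of the outcome that is not observed at $x_i$. Then $D=-l(\beta)=-m\sum_i\log(1-\epsilon_i)$ satisfies $D\ge m\epsilon_i$. Let $\omega_1\le\omega_2$ be the values of $\omega$ at $G^{-1}(1/m)$ and $G^{-1}(1-1/m)$, in increasing order. At a vertex of the polyhedron $\{\beta:\epsilon_i\le1/m\text{ for all }i\}$, we have $D\le2n$ and $|I(\beta)|\ge(m\omega_1)^p\Delta$.

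On either side of the median of $G$, $\kappa$ is the absolute value of the derivative of $\log\omega$ with respect to $\log\min(G,1-G)$. It is bounded, say by $\bar\kappa$. For large $m$, $\omega$ also decreases outwards beyond $G^{-1}(1/m)$ and $G^{-1}(1-1/m)$. Since $m\min(\pi_i,1-\pi_i)\le D$, it follows that $\omega(\eta_i)\le\omega_2\max(1,D)^{\bar\kappa}$ for every $\beta$ and $i$.

Comparing $\tilde\beta$ with the vertex, we find that $D=D(\tilde\beta)$ satisfies
\[
D-ap\bar\kappa\log\max(1,D)\le2n+a\log(|X^\top X|/\Delta)+ap(\Lambda_m-1).
\]
So $D\le C\Lambda_m$, and every $\epsilon_i$ is at most $\epsilon=C\Lambda_m/m$. The bound on $\kappa$ also gives $\Lambda_m=O(\log m)$, so $\epsilon<1/2$ for large $m$. Therefore
\[
c^\top\tilde\beta\ge\sum_{i\in S}\max\{c_i^SG^{-1}(\epsilon),\,c_i^SG^{-1}(1-\epsilon)\}.
\]
The maximum of the right-hand side over $S$ is the support function of $P_\epsilon$ at $c$. Since $\mathcal H_m$ is compact and convex, it contains $P_\epsilon$. \qed

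\subsection{Proof of Theorem \ref{iff}}

Suppose that i) holds. Let $\bar\omega=\max\omega$ and $\epsilon_0=\min\{G(0),1-G(0)\}$, and split the data into single trials. If $l^\dagger(\beta)\ge l^\dagger(0)$, then $\prod_j\lambda_j\ge\omega(0)^p\epsilon_0^{N/a}$, in the notation of (\ref{eig}). Since $p\le N$,
\[
\lambda_1\ge\delta:=\bar\omega\{\omega(0)/\bar\omega\}^N\epsilon_0^{N/a}.
\]
Choose $t$ such that $\omega\le\delta/2$ outside $[-t,t]$. By (\ref{eig}),
\[
\delta\sum_i\eta_i^2\le(\delta/2)\sum_i\eta_i^2+N\bar\omega t^2.
\]
So the set $\{\beta:l^\dagger(\beta)\ge l^\dagger(0)\}$ is compact, and ii) holds with $B_N=t(2N\bar\omega/\delta)^{1/2}$.

Conversely, suppose that ii) holds. Then $\bar\omega=\sup\omega$ is finite, since otherwise $l^\dagger$ would be unbounded for a single trial with $x_1=1$ and one of the two responses. Suppose that i) fails. After exchanging successes and failures if necessary, we may assume that $\omega_\infty=\limsup_{\eta\to\infty}\omega(\eta)>0$.

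Choose $N$ with $G(0)^{N-1}\bar\omega^a<\omega_\infty^a$. Take $p=1$ and $N$ single successes, with $x_1=1$ and $x_2=\cdots=x_N=\epsilon>0$. Letting $\beta\to\infty$ shows that $\sup l^\dagger\ge a\log\omega_\infty$. But for $|\beta|\le B_N$,
\[
l^\dagger(\beta)\le(N-1)\log G(\epsilon B_N)+a\log\{\bar\omega(1+N\epsilon^2)\},
\]
which is less than $a\log\omega_\infty$ when $\epsilon$ is small. No maximizer then has $|\eta_1|\le B_N$, contrary to ii). \qed

\section{A counterexample for an asymmetric link}\label{counter}

Take the complementary log-log link and $a=1/2$. The one-sample estimates from five successes and from five failures are $L_+=\log\zeta_+$ and $L_-=\log\zeta_-$, where
\[
e^{\zeta_+}-\frac{2(e^{\zeta_+}-1)}{\zeta_+}=10,\qquad\frac2{\zeta_-}-\frac1{1-e^{-\zeta_-}}=10.
\]
Numerically $L_+\approx1.167$ and $L_-\approx-2.352$. Consider $p=1$ with $(x_1,x_2)=(L_+,L_-)$, totals $(2,3)$ and responses $(2,0)$. Then $M=5$, and the right endpoint of $P([L_-,L_+])$ is $1$.

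At $\beta=b=1$ the first inequality in (\ref{key}) is an equality, and the equations for $L_\pm$ say that $ad_i=5r_i$ $(i=1,2)$. Hence
\[
A_2\frac{dl^\dagger}{d\beta}=A_1A_2-aA_3=-6(z_1^2-z_2^2)(r_1z_1-r_2z_2).
\]
Here $(z_1,z_2)\approx(0.768,0.708)$ and $(r_1z_1,r_2z_2)\approx(0.157,0.224)$, so the derivative is positive. Since $l^\dagger(\beta)\to-\infty$ as $\beta\to\infty$, there is a local maximum with $\beta>1$, outside $P([L_-,L_+])$.

\end{document}
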